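\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\noindent{\it Proof.}\ }{~\rule{1mm}{2mm}\medskip}
\newenvironment{proofof}[1]{\noindent{\it Proof of #1.}\ }{~\rule{1mm}{2mm}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{knowntheorem}{Theorem}
\renewcommand{\theknowntheorem}{\Alph{knowntheorem}}
\newtheorem{knownlemma}[knowntheorem]{Lemma}

\begin{document}

\title{Zero-sum Subsequences of a Single Length:\\
A Pigeonhole Proof of Graham's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the nonempty zero-sum subsequences of a sequence of $n$
residues modulo $n$ all have the same length. Gao, Hamidoune and Wang
showed that at most two different residues can then occur, as Graham had
conjectured for prime $n$. We give a short proof from the pigeonhole
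principle and an exchange argument. It needs no addition theorem and no
structure theorem, and it works in every abelian group of order $n$.
\end{abstract}

\section{Introduction and main result}

Grynkiewicz \cite{Gr} describes our problem in these words:

\begin{quote}
``An old conjecture of Graham stated that if $n$ is a prime and $S$ is a
sequence of $n$ terms from the cyclic group $C_n$ such that all
(nontrivial) zero-sum subsequences have the same length, then $S$ must
contain at most two distinct terms.''
\end{quote}

Erd\H{o}s and Szemer\'edi \cite{ES} settled the case of large primes. They
suspected that their argument was harder than necessary, and the wish for
a simple proof appears again in \cite{EG}. All moduli were eventually
covered by the following result.

\begin{knowntheorem}[Gao--Hamidoune--Wang \cite{GHW}]\label{thm:GHW}
Let $n\ge 1$, and let $S$ consist of $n$ integers from $[0,n-1]$. If the
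nonempty subsequences of $S$ whose sum is divisible by $n$ all have the
same length, then $S$ takes at most two values.
\end{knowntheorem}

The proof in \cite{GHW} depends on the structure theorem for long zero-sum
free sequences due to Savchev and Chen \cite{SC} and to Yuan \cite{Yuan}.
The simplest earlier proof known to us is that of Grynkiewicz \cite{Gr}.
He first finds a value of multiplicity at least $n/2$, using the
Cauchy--Davenport Theorem for prime $n$ and the DeVos--Goddyn--Mohar
Theorem \cite{DGM} in general, and then analyses the remaining terms in
three further steps. His argument applies to all finite abelian groups. It
also lists the sequences that satisfy the hypothesis, which we do not do
here.

We prove Theorem \ref{thm:GHW} from first principles, in the generality
reached in \cite{Gr}:

\begin{theorem}\label{thm:main}
Let $G$ be an abelian group of order $n$, and let $S$ be a sequence of $n$
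elements of $G$. If the nonempty zero-sum subsequences of $S$ all have the
same length, then $S$ takes at most two values.
\end{theorem}

Theorem \ref{thm:GHW} is the case $G=\mathbb{Z}/n\mathbb{Z}$. The plan is
to write a zero-sum subsequence and its complement as two words, and to
compare their partial sums. If the words begin with three different
values, the pigeonhole principle forces the partial sums to agree at some
common index. We make the first agreement as late as possible, and find
that it can be postponed further.

Several ingredients are borrowed. The count of partial sums extends the
folklore proof of Lemma \ref{lem:folk} below. Replacing part of a zero-sum
subsequence by other terms with the same sum is a basic move in
\cite{GHW}, and transposing two terms to alter a partial sum occurs in
Step~4 of the proof in \cite{Gr}. Exchanging the tails of two paths where
they meet is familiar from the Lindstr\"om--Gessel--Viennot Lemma
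\cite{GV}. What appears to be new is the use of the latest possible first
agreement to combine them.

Two examples in $\mathbb{Z}/n\mathbb{Z}$ show that the statement is sharp.
Exponents denote repetition.
\begin{itemize}
\item In $1^{n-1}x$, one of the examples of \cite{GHW}, a nonempty
zero-sum subsequence must use the last term, and this determines its
length. So two values may occur.
\item For $n\ge 4$, the sequence $0\cdot 1^{n-3}\cdot 2$ takes three
values, and its only nonempty zero-sum subsequence is the term $0$. So
$n-1$ terms do not suffice.
\end{itemize}

\section{Preliminaries}

A subsequence is given by an arbitrary set of positions, and inclusion and
disjointness refer to positions. We write $|A|$ for the length of $A$ and
$\sigma(A)$ for its sum. The union of disjoint subsequences $A$ and $B$ is
written $AB$. If $A$ is contained in $B$, then $BA^{-1}$ is its complement
in $B$. A \emph{word} $X=x_1\cdots x_k$ is a subsequence whose terms are
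listed in some chosen order, and $X_j=x_1\cdots x_j$ is its initial
segment of length $j$. Words are multiplied by juxtaposition.

We need one standard fact.

\begin{knownlemma}[folklore]\label{lem:folk}
A nonconstant sequence $S$ of $n$ elements of an abelian group of order
$n$ has a zero-sum subsequence $T$ with $0<|T|<n$.
\end{knownlemma}

\begin{proof}
Write $S=s_1\cdots s_n$ with $s_1\ne s_2$. Two of the $n+1$ nonempty
subsequences $s_2,S_1,\ldots,S_n$ have the same sum. They are not $s_2$
and $S_1$, so one of them, $A$, is properly contained in the other, $B$.
Take $T=BA^{-1}$.
\end{proof}

\section{Proof of the main result}

From now on, $S$ satisfies the hypothesis of Theorem \ref{thm:main}. A
\emph{splitting} is a pair of words
$$X=x_1\cdots x_k,\qquad Y=y_1\cdots y_\ell\qquad (k\ge 2,\ \ell\ge 1)$$
which together use each term of $S$ exactly once, and such that
\begin{itemize}
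\item[(a)] $\sigma(X)=0$ or $\sigma(Y)=0$;
\item[(b)] $x_1$, $x_2$ and $y_1$ have three different values.
\end{itemize}
A \emph{meeting} of the splitting is an index $j$ with
$1\le j\le\min(k,\ell)$ and $\sigma(X_j)=\sigma(Y_j)$. By (b), the index
$1$ is never a meeting.

\begin{lemma}\label{lem:meet}
Every splitting has a meeting.
\end{lemma}

\begin{proof}
Choose $T\in\{X,Y\}$ with $\sigma(T)=0$. Among the $n+1$ nonempty
subsequences
$$x_2,\ X_1,\ldots,X_k,\ Y_1,\ldots,Y_\ell$$
there are two, $A$ and $B$, with the same sum.

Suppose that they lie in the same word. Since $x_1\neq x_2$, we may assume
that $A$ is properly contained in $B$. Then $C=BA^{-1}$ is a nonempty
proper part of that word, and $\sigma(C)=0$. If the word is $T$, then $C$
is shorter than $T$. Otherwise $TC$ is a zero-sum subsequence longer than
$T$. Both contradict the hypothesis on $S$.

We may therefore assume that $A$ lies in $T$ and $B$ in the other word.
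Then $(TA^{-1})B$ is a nonempty zero-sum subsequence, so it has length
$|T|$. Hence $A$ and $B$ have the same length $j$. By (b) we have
$j\ne 1$, and so $\{A,B\}=\{X_j,Y_j\}$.
\end{proof}

\begin{proofof}{Theorem \ref{thm:main}}
Assume that $S$ has three terms with different values. By Lemma
\ref{lem:folk}, we can write $S=TU$ with $T$ and $U$ nonempty and
$\sigma(T)=0$. As $S$ is longer than $T$, the hypothesis gives
\begin{equation}\label{eq:total}
\sigma(S)\ne 0.
\end{equation}

Splittings exist. Indeed, one of $T$ and $U$ contains at least two of our
three terms; call it $X$, and call the other $Y$. If $Y$ contains the
third term, take these three terms as $x_1,x_2,y_1$. If all three lie in
$X$, let $y_1$ be any term of $Y$, and take as $x_1,x_2$ two of the three
that differ from $y_1$. Order the remaining terms arbitrarily.

By Lemma \ref{lem:meet}, each splitting has a first meeting. Let $(X,Y)$
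be any splitting whose first meeting $i\ge2$ is as large as possible, and
write
$$X=X_iP,\qquad Y=Y_iQ.$$
By (a) and \eqref{eq:total} we have $\sigma(X)\neq\sigma(Y)$, so $PQ$ is
nonempty. The words $X_iQ$ and $Y_iP$ have sums $\sigma(Y)$ and
$\sigma(X)$ respectively. Thus exchanging the tails $P$ and $Q$ gives
another splitting with first meeting $i$.

We claim that
\begin{equation}\label{eq:tails}
\text{every term $z$ of $PQ$ is equal to $y_i$.}
\end{equation}
After exchanging the tails if necessary, we may assume that $z$ lies in
$Y$. Now transpose $z$ and $y_i$. This preserves (a), and it preserves (b)
because $i\ge 2$. The initial segments of length less than $i$ do not
change. If $z\ne y_i$, then $\sigma(Y_i)$ changes and $\sigma(X_i)$ does
not, so the first meeting of the new splitting is larger than $i$. This is
impossible, and \eqref{eq:tails} follows.

\medskip
{\bf Case 1.} $i\ge 3$.

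Here $x_i$ plays no part in (b). So the same argument, with $z$ placed in
$X$ and transposed with $x_i$, shows that every term of $PQ$ is equal to
$x_i$. Since $PQ$ is nonempty, we get $x_i=y_i$. But then $i-1$ is a
meeting, although $i$ was the first.

\medskip
{\bf Case 2.} $i=2$.

Here $x_1+x_2=y_1+y_2$. If $y_2$ were equal to one of $x_1,x_2$, then
$y_1$ would be equal to the other, contrary to (b). Hence transposing
$y_1$ and $y_2$ gives a splitting, again with first meeting $2$ and tails
$P,Q$. Apply \eqref{eq:tails} to both splittings. Since $PQ$ is nonempty,
the $n-2$ terms of $y_1y_2PQ$ all have the same value $z$. Consequently
$x_1+x_2=2z$ and, as $G$ has order $n$,
$$\sigma(S)=2z+(n-2)z=nz=0.$$
This contradicts \eqref{eq:total}.
\end{proofof}

\end{document}
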